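# Relativistic viscous, heat-conducting fluids that stay causal arbitrarily far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct relativistic fluid equations with shear viscosity, bulk viscosity and heat conduction that are causal and symmetric hyperbolic at every state and obey the second law exactly. No flow with bounded velocity gradients can reach the boundary of the state space in finite time. The three transport coefficients are arbitrary positive functions. The equation of state may be stiff, provided it is subconformal at high temperature and density. We also prove that no divergence-type theory with shear viscosity is symmetric hyperbolic on a convex state space containing an equilibrium in its interior. This answers a question of Reula and Nagy.

## 1. The problem and the results

A long-standing problem is to find relativistic equations for a viscous, heat-conducting fluid with three properties:

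1. They are causal and hyperbolic at every state.
2. They satisfy the second law exactly.
3. Smooth flows cannot leave the state space.

Without the third requirement one could simply discard all states far from equilibrium.

### Previous results

* For Israel–Stewart-type theories [1], nonlinear causality conditions were found in [2]. The strongest result is due to Cordeiro, Speranza, Bemfica, Disconzi and Noronha [3]. They give necessary and sufficient conditions for causality, and sufficient conditions for strong hyperbolicity, with shear and bulk viscosity but no heat conduction. These conditions restrict the state. Causality is violated in up to 75% of fluid cells at early times in heavy-ion simulations [4].
* Chiu, Denicol, Luzum and Shen [5] modify the equations so as to enforce *necessary* conditions for causality. They do not prove hyperbolicity or an entropy law.
* BDNK theory [6] is causal at all states, but its second law holds only to the order of the gradient expansion.
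* Gavassino [7] achieved all three properties for polytropes with *bulk viscosity only*.
* Divergence-type theories [8, 9] have an exact second law and can be causal near equilibrium. Reula and Nagy [10, §5] asked whether some member of their pseudo-statistical class is causal for all values of the dissipative variables.

To my knowledge, no theory with shear viscosity was known to have all three properties.

### Notation

The signature is $(-+++)$, and units are chosen so that all quantities are dimensionless. For a unit future timelike field $u$, let $\Delta$ be the projector onto $u^\perp$. We regard tensors orthogonal to $u$ as linear maps of the Euclidean space $u^\perp$. A dot means $u^\mu\nabla_\mu$ followed by projection of all indices onto $u^\perp$. Put
$$L^\mu{}_\nu=\Delta^\lambda_\nu\nabla_\lambda u^\mu,\qquad \vartheta=\operatorname{tr}L,\qquad \sigma=\operatorname{sym}L-\tfrac13\vartheta\Delta .$$

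An equation of state is a smooth energy density $e(s,n)$, where $s$ and $n$ are the entropy and charge densities. Its domain is $\mathcal D=(0,\infty)\times I$, with $I=(0,\infty)$ or $I=\mathbb R$. With $D=s\partial_s+n\partial_n$, set
$$T=e_s,\quad \mu=e_n,\quad p=De-e,\quad h=e+p,\quad K=Dp,\quad c_s^2=K/h .$$
Call $e$ *admissible* if its Hessian $e''$ is positive definite, $T>0$, $0<p<e$ and $c_s<1$. Call a point *subconformal* if $p\le e/3$ and $c_s^2\le1/3$. We assume:

**(H)** There are $q\in(0,1)$ and $R>0$ such that every point of $\mathcal D$ is either subconformal or satisfies $p\le qe$, $c_s^2\le q$ and $T^2+\mu^2\le R^2$.

### New results

**Theorem 1.** Let $e$ be admissible and satisfy (H). Let $\eta,\zeta,\kappa$ be smooth positive functions on $\mathcal D$. There is a covariant first-order system
$$\mathcal A^\mu(U)\nabla_\mu U=\mathcal R(U),$$
with currents $N^\mu$, $T^{\mu\nu}=T^{\nu\mu}$, $S^\mu$ that are functions of $U$, having the following properties. Parts (a)–(c) hold on any time-oriented spacetime, and (d)–(f) are stated on flat $\mathbb R\times\mathbb T^3$.

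**(a) Second law.** $N^\mu$ and $T^{\mu\nu}$ are conserved, and $\nabla_\mu S^\mu=\Sigma(U)\ge0$. Equality holds only in local equilibrium, where the currents are those of the perfect fluid $e$.

**(b) Causality.** At every state, $\mathcal A^\mu\xi_\mu$ is symmetric. It is positive definite for every nonzero covector $\xi$ that is nonnegative on the future cone. The dominant energy condition holds at every state.

**(c) No escape.** The unknowns are velocities $u_1,u_2,u_3$ and internal variables attached to each. Along an integral curve of $u_j$, its internal variables stay in a compact subset of their range. This set depends only on bounds for their initial values and for the proper-time integral of $1+|L_j|$. It does not depend on $\eta,\zeta,\kappa$.

**(d) Well-posedness.** All $H^k$ data, $k\ge3$, have a unique local solution. It continues as long as its first derivatives stay bounded.

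**(e) Stability.** Fix an equilibrium at rest, with values $T_\infty,\mu_\infty,p_\infty$. Then
$$F=T^{00}-T_\infty S^0-\mu_\infty N^0+p_\infty$$
has a nondegenerate zero there and is positive at every other state. The integral $\int F\,dx$ is nonincreasing.

**(f) Navier–Stokes limit.** Replace $\mathcal R$ by $\mathcal R/\varepsilon$. Take any smooth solution of the relativistic Euler equations on $[0,t_1]\times\mathbb T^3$. For small $\varepsilon$ there is a smooth solution on the same slab, $O(\varepsilon)$-close to it in $C^1$, which in its own Landau variables satisfies
$$N^\mu=nu^\mu-\varepsilon\kappa\,\Delta^{\mu\nu}\nabla_\nu(\mu/T)+O(\varepsilon^2),$$
$$T^{\mu\nu}=eu^\mu u^\nu+p\Delta^{\mu\nu}-\varepsilon\,(2\eta\sigma^{\mu\nu}+\zeta\vartheta\Delta^{\mu\nu})+O(\varepsilon^2).$$

The system has 21 unknowns. If instead $\kappa\equiv0$, the same conclusions hold with one velocity and 11 unknowns, as many as in Israel–Stewart theory with shear and bulk viscosity.

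The simplest case is completely explicit.

**Theorem 2.** For an uncharged conformal fluid and any smooth relaxation time $\tau>0$, let $T^{\mu\nu}=(\operatorname{tr}P)u^\mu u^\nu+P^{\mu\nu}$ and
$$\nabla_\mu T^{\mu\nu}=0,\qquad \dot P+\vartheta P+\tfrac12(LP+PL^{\mathsf T})=-\frac1\tau\Big(P-\tfrac13(\operatorname{tr}P)\Delta\Big).$$
(The trace of the second equation is the energy equation.) This system has properties (a)–(f) on the set of **all** positive definite pressure tensors $P$. Its entropy current is a constant multiple of $(\det P)^{1/4}u^\mu$, and $\eta=\tau p/2$, $\zeta=\kappa=0$.

Theorem 3, stated in Section 6, is the impossibility result for divergence-type theories.

### Method and credit

We follow the conservation–dissipation idea of Yang, Yong and Zhu [11]. One first chooses the nonequilibrium thermodynamic potential, and then chooses the stresses and relaxation laws so that the entropy production has a sign. The transport coefficients come from Maxwell iteration, justified by a convergence–stability argument [11, 12].

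Theorem 3 shows that the literal form of that scheme, balance laws with a globally convex entropy, is impossible for relativistic shear. We therefore use a nonconservative shear equation and construct its symmetrizer separately. This equation is suggested by the nonrelativistic Gaussian closure [13]. Describing heat flow as relative motion of components is a familiar idea from radiation hydrodynamics and Carter's multifluid theory.

## 2. Shear and bulk viscosity

### 2.1 The equations

The state is $(z,u,B)$. Here $z=(s,n,y)\in\mathcal D\times\mathbb R$, and $B$ is any positive definite symmetric map of $u^\perp$ with $\det B=1$. Put
$$b=\tfrac13\operatorname{tr}B,\qquad \tilde b=\tfrac13\operatorname{tr}B^{-1}.$$
Both are at least $1$, with equality only for $B=\Delta$.

Let $\phi(y)=\log\cosh y$. For a constant $m\ge0$ and a function $\varpi(s,n)\ge0$, chosen below, define
$$\ell=m\sqrt{s^2+n^2},\qquad E_0=e+\ell,\qquad E=E_0+s\phi(y),$$
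$$\rho=bE-\ell,\qquad p_*=p+\varpi\phi'(y),\qquad P=p_*B,\qquad \theta=\frac{3p_*}{2E}.$$
The currents are $N^\mu=nu^\mu$, $S^\mu=su^\mu$ and $T^{\mu\nu}=\rho u^\mu u^\nu+P^{\mu\nu}$. The equations are
$$\nabla_\mu N^\mu=r,\qquad \nabla_\mu T^{\mu\nu}=f^\nu, \tag{1}$$
$$\dot y+\frac{\varpi}{s}\vartheta=-\frac y{\tau'},\qquad
\dot B+\theta\big(LB+BL^{\mathsf T}-\tfrac23\vartheta B\big)=-\frac b\tau(\tilde bB-\Delta). \tag{2}$$
Here $\tau,\tau'$ are smooth positive scalar functions of the state. The sources $r,f$ vanish in the 11-field theory and will be algebraic exchange terms in Section 3.

Both sides of the $B$ equation have zero contraction with $B^{-1}$. It therefore consists of five equations and is consistent with $\det B=1$.

Let $V=(s,n,\varpi/s)$, a vector in $z$-space, and put
$$K_*=dp_*(V)=K+\phi'\,D\varpi+\phi''\varpi^2/s,\qquad
G=\max\Big\{p_*,\;K_*-p_*+\frac{2p_*^2}{E_0}\Big\}.$$
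We require, for all $z$,
$$p_*>0,\qquad K_*>0,\qquad 3G<E_0-\ell^3/E_0^2. \tag{C}$$

### 2.2 Choice of $m$ and $\varpi$

We use the following fact twice.

**(S)** For any positive continuous function $d$ on an open subset of $\mathbb R^2$, there is a smooth $\psi>0$ with $\psi+|\nabla\psi|+|\nabla^2\psi|<d$.

To see this, take a locally finite partition of unity $(\varphi_i)_{i\ge1}$ with compact supports. Set $\psi=\sum c_i\varphi_i$, where $0<c_i\|\varphi_i\|_{C^2}<2^{-i}\min_{\operatorname{supp}\varphi_i}d$.

**Lemma 1.** Under (H), condition (C) holds with $m=3R/(1-q)$ and $\varpi=0$. Whenever (C) holds with $\varpi=0$, it also holds for some smooth $\varpi$ with $0<\varpi\le s$.

*Proof.* Put $t=\ell/E_0\in(0,1)$. The right side of the last inequality in (C) equals $e(1+t+t^2)$. Also $K=e''\big((s,n),(s,n)\big)>0$.

At a subconformal point, $3p\le e$ and
$$3(K-p+2p^2/E_0)\le(e+p)-3p+2p=e.$$
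So $3G\le e$, which suffices.

At any other point, $e<h=Ts+\mu n\le R\sqrt{s^2+n^2}$. Hence $1-t<e/\ell<(1-q)/3$. Since $p\le qe$, $K-p\le qe$ and $p^2/E_0\le(1-t)e$, we get
$$G\le\big(q+2(1-t)\big)e<te.$$
Now use $3t\le1+t+t^2$.

For the second claim, if $0\le\varpi\le s$, then $|p_*-p|\le\varpi$ and $|K_*-K|\le|D\varpi|+\varpi$, uniformly in $y$. The inequalities (C) are strict, so (S) supplies $\varpi$. ∎

The next inequality controls arbitrarily large anisotropy.

**Lemma 2.** Assume (C), and let $b_1\ge b_2\ge b_3$ be the eigenvalues of $B$. Then
$$\rho>G\,b_1,\qquad 0<\theta\le\tfrac12. \tag{3}$$

*Proof.* Since $b_1b_2b_3=1$, the arithmetic–geometric mean inequality gives
$$bE_0-Gb_1=\tfrac13\big[(E_0-3G)b_1+E_0b_2+E_0b_3\big]\ge\big(E_0^2(E_0-3G)\big)^{1/3}>\ell.$$
Also $\rho\ge bE_0-\ell$. Finally, $3p_*\le3G\le E$. ∎

In particular $0<P<\rho\Delta$, so the dominant energy condition holds.

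### 2.3 The entropy identity

Let $\Gamma=\nabla_\mu(su^\mu)$. By (1) and (2),
$$\dot z=-\vartheta V+(\Gamma,\,r,\,-y/\tau'),\qquad
\dot b=-\tfrac23\theta\,B:\sigma-\frac b\tau(b\tilde b-1). \tag{4}$$
The energy equation is
$$-u\cdot f=\dot\rho+\rho\vartheta+P:L,\qquad P:L=bp_*\vartheta+p_*B:\sigma. \tag{5}$$

Regard $\rho$ as a function of $(z,b)$. Then $\rho_b=E$. Since $\ell$ and $s\phi$ are homogeneous of degree one in $(s,n)$, we also have $d_z\rho(V)=\rho+bp_*$.

Substitute (4) into (5). The $\vartheta$ terms cancel, and the $B:\sigma$ terms cancel by the choice of $\theta$. What remains is
$$\rho_s\Gamma=-u\cdot f-\rho_nr+\Theta,\qquad
\Theta=\frac{bs\,y\tanh y}{\tau'}+\frac{bE(b\tilde b-1)}{\tau}. \tag{6}$$
Here $\rho_s=b(T+\phi)+(b-1)\ell_s>0$. Moreover $\Theta\ge0$, with equality only if $y=0$ and $B=\Delta$. Given the other equations, (6) is equivalent to the energy equation.

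### 2.4 Symmetric hyperbolicity and causality

Let $g=\theta p_*$. On symmetric maps of $u^\perp$ define the self-adjoint operator
$$\mathsf CX=2g\,BXB+\big(K_*-\tfrac23g\big)\operatorname{tr}(BX)\,B.$$
With $Y=B^{1/2}XB^{1/2}$,
$$X:\mathsf CX=2g\big|Y-\tfrac13(\operatorname{tr}Y)\Delta\big|^2+K_*(\operatorname{tr}Y)^2, \tag{7}$$
so $\mathsf C$ is positive definite. Let $\mathsf p$ be the projection of $z$-space onto $\ker dp_*$ along $V$.

Write $\simeq$ for equality up to terms without derivatives. By (4) and (6), $\dot z\simeq-\vartheta V$. Equivalently, $\dot p_*\simeq-K_*\vartheta$ and $\mathsf p\dot z\simeq0$. Since $2B\operatorname{sym}(B^{-1}L)B=LB+BL^{\mathsf T}$, the system (1)–(2) is equivalent to one of the form
$$(\rho\Delta+P)\dot u+\operatorname{div}^\perp P\simeq0,\qquad
\dot P+\mathsf C\operatorname{sym}(B^{-1}L)\simeq0,\qquad
\mathsf p\dot z\simeq0. \tag{8}$$
Here $(\operatorname{div}^\perp P)^\nu=\Delta^\nu_\alpha\Delta^\mu_\beta\nabla_\mu P^{\alpha\beta}$.

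Describe a tangent vector to the state space by
$$a=\delta u\in u^\perp,\qquad Q=\Delta\,\delta P\,\Delta,\qquad \hat z=\mathsf p\,\delta z.$$
This is a linear isomorphism, because $\delta p_*=\frac13\operatorname{tr}(B^{-1}Q)$. Let $H=e''\oplus s\,dy^2$, a positive definite form on $z$-space.

Pair the three equations (8) with $B^{-1}a'$, $\mathsf C^{-1}Q'$ and $H(\hat z',\cdot)$, respectively. For a covector $\xi$ with spatial part $k$, the principal symbol becomes
$$\begin{aligned}\mathcal A^\mu\xi_\mu={}&\xi(u)\Big[a'\cdot(\rho B^{-1}+p_*\Delta)a+Q':\mathsf C^{-1}Q+H(\hat z',\hat z)\Big]\\&+B^{-1}a'\cdot Qk+B^{-1}a\cdot Q'k.\end{aligned} \tag{9}$$
This form is symmetric in the primed and unprimed vectors.

To prove positivity, normalize $\xi(u)=1$, so that $|k|\le1$. Put $A=a\cdot B^{-1}a$ and $X=\operatorname{sym}(B^{-1}a\otimes k)$. On the diagonal, (9) equals
$$\rho A+p_*|a|^2-X:\mathsf CX+(Q+\mathsf CX):\mathsf C^{-1}(Q+\mathsf CX)+H(\hat z,\hat z).$$
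By (7),
$$X:\mathsf CX=gA\,(k\cdot Bk)+(K_*+g/3)(a\cdot k)^2.$$
We have both $(a\cdot k)^2\le|a|^2$ and $(a\cdot k)^2\le A\,(k\cdot Bk)\le Ab_1$. Therefore
$$X:\mathsf CX\le p_*|a|^2+\max\{g,\;K_*-p_*+\tfrac43g\}\,b_1A\le p_*|a|^2+Gb_1A.$$
The last step uses $g\le p_*$ and $\frac43g\le2p_*^2/E_0$. Since $\rho>Gb_1$, the form (9) is positive definite at every state.

For an admissible perfect fluid, with $z=(s,n)$, we use the standard form
$$\xi(u)\big[h\,a'\cdot a+e''(\delta z',\delta z)\big]+\delta p\,a'\cdot k+\delta p'\,a\cdot k. \tag{10}$$
It is positive definite for the same covectors, because $\delta p^2\le K\,e''(\delta z,\delta z)$ and $K<h$. Identity (6) holds for it with $\rho=e$ and $\Theta=0$.

## 3. Heat conduction: proof of (a) and (b)

### 3.1 Splitting the equation of state

The map $(s,n)\mapsto(T,\mu)$ is a diffeomorphism of $\mathcal D$ onto an open set $\Omega$. Its inverse is $\nabla p$, where $p$ is viewed as a function on $\Omega$. Put $\alpha=\mu/T$ and, for a smooth $\psi>0$ on $\Omega$, define
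$$p_j=\tfrac13p+\psi\cos(\alpha+2\pi j/3),\qquad j=1,2,3.$$
Then $\sum p_j=p$. Set $(s_j,n_j)=\nabla p_j$, $h_j=Ts_j+\mu n_j$ and $e_j=h_j-p_j$.

**Lemma 3.** One can choose $\psi$ so that each $e_j(s_j,n_j)$ is admissible on $\mathcal D$ and satisfies (C) with $\varpi=0$. Moreover, the functions $\nu_j=n_j-nh_j/h$ satisfy $\sum\nu_j=0$ and $\sum\nu_j^2>0$ everywhere.

*Proof.* Since $\mathcal D$ is a cone, $\nabla p/3$ is a diffeomorphism of $\Omega$ onto $\mathcal D$. Diffeomorphisms form an open set in the strong Whitney $C^1$ topology [14, Ch. 2, §1].

Admissibility and (C) are strict inequalities on the 2-jet of the pressure. They hold for $p/3$ by Lemma 1 and scaling. So all the required properties persist if the 2-jet of $\psi$ is smaller than a suitable positive continuous function. Apply (S).

In the coordinates $(\alpha,T)$,
$$dp_j=Tn_j\,d\alpha+h_j\,dT/T. \tag{11}$$
Thus the vector field $\mathcal W=T^{-1}\partial_\alpha-(nT/h)\partial_T$ satisfies $\mathcal Wp=0$ and $\mathcal Wp_j=\nu_j$. It follows that $\sum\nu_j=0$ and
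$$\sum\nu_j^2=\tfrac32\big[(\mathcal W\psi)^2+\psi^2/T^2\big]>0.\qquad∎$$

### 3.2 Coupling the components

Component 1 is the viscous fluid of Section 2, with equation of state $e_1$ and with $\varpi>0$ from Lemma 1. Components 2 and 3 are the perfect fluids $e_2$ and $e_3$. Each has its own independent variables $s_j,n_j,u_j$. The total currents are the sums of the component currents.

For each component put $w_j=(\alpha_j,\beta_j)=(\rho_n/\rho_s,\;u/\rho_s)$. Bars denote arithmetic means over $j$. In (1), take
$$r_j=-\chi\lambda(\alpha_j-\bar\alpha),\qquad
f_j^\mu=-\chi\big(\lambda u_1^\mu u_1^\nu+\lambda'\Delta_1^{\mu\nu}\big)(\beta_j-\bar\beta)_\nu. \tag{12}$$
Here $\lambda,\lambda'$ are smooth positive functions of $(s_1,n_1)$.

The factor $\chi$ limits the exchange rates. Let $\omega(n)=n$ if $I=(0,\infty)$, and $\omega(n)=1$ if $I=\mathbb R$. Put
$$Y_j=\Big(\frac{r_j}{\omega(n_j)},\ \frac{u_j\cdot f_j}{\rho_j},\ \frac{\alpha_jr_j+\beta_j\cdot f_j}{s_j}\Big).$$
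Let $Y_j^\circ$ be this vector computed with $\chi=1$, and define $\chi=(1+\sum|Y_j^\circ|^2)^{-1/2}$. Then
$$|Y_j|\le1,\qquad \chi=1+O\Big(\sum|w_j-\bar w|^2\Big). \tag{13}$$

The sources (12) sum to zero, so the total $N^\mu$ and $T^{\mu\nu}$ are conserved. Summing (6) gives
$$\Sigma=\frac{\Theta}{(\rho_1)_s}+\chi\sum_j\Big[\lambda(\alpha_j-\bar\alpha)^2+\lambda\big(u_1\cdot(\beta_j-\bar\beta)\big)^2+\lambda'\big|\Delta_1(\beta_j-\bar\beta)\big|^2\Big]. \tag{14}$$
This is nonnegative. It vanishes exactly when $y=0$, $B=\Delta_1$, and all components share $T,\mu,u$. The total pressure is then $p$, which proves (a).

The exchange terms contain no derivatives. So the principal symbol is the direct sum of (9) and two forms (10). The dominant energy condition is preserved under sums. This proves (b).

For $\kappa\equiv0$, use the single fluid of Section 2 with $r=f=0$, and omit the exchange terms in everything that follows.

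## 4. Proof of (c), (d) and (e)

**No escape.** Follow an integral curve of one component, and put $\Lambda=1+|L|$. We use (2), (4), (5), (6) and (13), together with $|P|\le\rho$, $\theta\le\frac12$ and $\varpi\le s$. They give, with an absolute constant $C$,
$$\dot b\le C\Lambda b,\qquad (y^2)^{\displaystyle\cdot}\le C\Lambda|y|,\qquad |\dot\rho|\le C\Lambda\rho,$$
$$\dot s\ge-C\Lambda s,\qquad |\dot n|\le C\Lambda\big(|n|+\omega(n)\big).$$

By Gronwall's inequality, $b$, $|y|$ and $\rho$ are bounded above, $s$ is bounded away from zero, and $n$ stays in a compact subset of $I$. Since $\det B=1$, the eigenvalues of $B$ lie in $[(3b)^{-2},3b]$. Finally,
$$\rho\ge e(s,n)\ge e(1,n)+T(1,n)(s-1)$$
bounds $s$ from above. This proves (c).

**Well-posedness.** The state space has global coordinates: the scalars, the spatial components of the $u_j$, and the trace-free matrix $\log B$ in the frame boosted to $u_1$. By (b), the system is symmetric hyperbolic in these coordinates.

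Such a system has unique local $H^k$ solutions for $k\ge3$. They continue unless their first derivatives become unbounded or their values leave every compact subset of the state space [15, Theorems 2.1 and 2.2]. If the first derivatives are bounded on a finite time interval, so are the $u_j$ and $L_j$. Then (c) excludes the second alternative. This proves (d).

**Stability.** Consider one component and put $\gamma=u^0\ge1$. We have $P\ge0$, $\rho\ge e$ and $D\log e=1+p/e<2$. Together with the convexity of $e$, this gives
$$T^{00}\ge\gamma^2e(s,n)\ge e(\gamma s,\gamma n)\ge T_\infty\gamma s+\mu_\infty\gamma n-p(T_\infty,\mu_\infty).$$
Equality throughout forces $\gamma=1$, $y=0$, $B=\Delta$ and $(T,\mu)=(T_\infty,\mu_\infty)$. Summing over components shows that $F$ is positive away from the equilibrium. By (a), $\frac{d}{dt}\int F=-T_\infty\int\Sigma\le0$.

At the equilibrium, the viscous component contributes
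$$h|a|^2+H(\delta z,\delta z)+\tfrac13E_0|\delta B|^2$$
to the Hessian of $F$. Here we used $b=1+\frac16|\log B|^2+O(|\log B|^3)$.

At that point $H(V,\cdot)=dp_*$ and $Q=\delta p_*\Delta+p\,\delta B$. Hence
$$H(\delta z,\delta z)=\frac{\delta p_*^2}{K_*}+H(\hat z,\hat z),\qquad
Q:\mathsf C^{-1}Q=\frac{\delta p_*^2}{K_*}+\tfrac13E_0|\delta B|^2.$$
Each perfect component contributes $h|a|^2+e''(\delta z,\delta z)$. Comparison with (9) and (10) shows that
$$F''=\mathcal A^0\quad\text{at the equilibrium}. \tag{15}$$
So the zero is nondegenerate, and (e) follows.

## 5. The Navier–Stokes limit

### 5.1 Existence on the Euler time interval

Near the range of the Euler solution use coordinates $U=(v,Z)$, where
$$v=w_1,\qquad Z=(y,\ \log B,\ w_2-w_1,\ w_3-w_1).$$
Then $\mathcal R(v,0)=0$. We claim that
$$\mathcal R'(v,0)=\begin{pmatrix}0&0\\0&-M(v)\end{pmatrix},\qquad M+M^{\mathsf T}>0. \tag{16}$$

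By Lorentz covariance, it suffices to check this at an equilibrium at rest. Applying (a) to spatially homogeneous solutions gives the identity $dF\,(\mathcal A^0)^{-1}\mathcal R=-T_\infty\Sigma$. By (15), its quadratic part is
$$\delta U\cdot\mathcal R'\delta U=-T_\infty\Sigma_2,$$
where $\Sigma_2$ is the quadratic part of (14). The form $\Sigma_2$ depends only on $\delta Z$ and is positive definite in it. Since $\partial_v\mathcal R(v,0)=0$, (16) follows.

Seek an approximate solution $U^a=\sum_{i=0}^6\varepsilon^iU^{(i)}$, where $U^{(0)}=(v^{(0)},0)$ is the Euler solution. Equate powers of $\varepsilon$.

* At order $\varepsilon^0$, the $v$-rows are the Euler equations. Indeed, the conservation laws are five independent source-free combinations of the rows. By (16), at $Z=0$ they span the $v$-rows.
* At order $\varepsilon^i$, the $Z$-rows determine $Z^{(i+1)}$ from $U^{(0)},\dots,U^{(i)}$, because $M$ is invertible.
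* At order $\varepsilon^i$ with $i\ge1$, the $v$-rows form a linear symmetric hyperbolic system for $v^{(i)}$. Its data are already known, because the $v$-rows of $\mathcal R$ are $O(|Z|^2)$.

Thus $U^a$ is smooth on $[0,t_1]\times\mathbb T^3$, and its residual is $O(\varepsilon^6)$ in every $C^k$.

Let $U$ be the exact solution with initial value $U^a(0)$, and put
$$W=U-U^a,\qquad \|W\|_\varepsilon^2=\sum_{|\iota|\le3}\varepsilon^{2|\iota|}\|\partial_x^\iota W\|_{L^2}^2.$$
As long as $\|W\|_\varepsilon\le\varepsilon^5$, we have $\|W\|_{H^3}\le\varepsilon^2$ and
$$\mathcal A^\mu(U)\partial_\mu W=\varepsilon^{-1}\mathcal R'(U^{(0)})W+\mathcal BW+O(\varepsilon^6).$$
Here $\mathcal B$ is uniformly bounded in $H^3$, since $U$ and $U^a$ are within $O(\varepsilon)$ of $U^{(0)}$ in $H^3$. In particular $\|\partial_tW\|_{H^2}\le C\varepsilon$.

Multiply by $(\mathcal A^0)^{-1}$, apply $\varepsilon^{|\iota|}\partial_x^\iota$, and pair with $\mathcal A^0\varepsilon^{|\iota|}\partial_x^\iota W$. The main stiff term is nonpositive by (16). The standard estimate
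$$\|[\partial_x^\iota,\mathcal M]\varphi\|_{L^2}\le C\|\mathcal M\|_{H^3}\|\varphi\|_{H^{|\iota|-1}},\qquad 1\le|\iota|\le3,$$
bounds the stiff commutator by $C\varepsilon^{|\iota|-1}\|W\|_{H^{|\iota|-1}}\le C\|W\|_\varepsilon$. After integration by parts, the remaining terms contribute at most $C\|W\|_\varepsilon^2+C\varepsilon^6\|W\|_\varepsilon$.

Gronwall's inequality gives $\|W\|_\varepsilon\le C\varepsilon^6$. For small $\varepsilon$ this improves the assumed bound. Hence $U$ exists on $[0,t_1]$, and $U-U^{(0)}=O(\varepsilon)$ in $C^1$.

### 5.2 The transport coefficients

Define the Landau variables of $U$ by $T^{\mu\nu}u_\nu=-eu^\mu$ and $N^\mu u_\mu=-n$. They are smooth functions of the state near equilibrium. Since $Z=O(\varepsilon)$ in $C^1$, they solve the Euler equations up to $O(\varepsilon)$. Below, coefficients are evaluated at the Landau values of $(T,\mu)$, and $\approx$ means equality up to $O(\varepsilon^2)$.

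*Internal stresses.* We have $b\approx\tilde b\approx\chi\approx1$ and $\phi(y)\approx0$. So (2) gives
$$p_1(B-\Delta_1)\approx-2\varepsilon\tau\theta p_1\sigma,\qquad
\varpi\phi'(y)\approx-\varepsilon\tau'\frac{\varpi^2}{s_1}\vartheta.$$
Apart from these stresses, each component is a perfect fluid to this accuracy.

*Exchange terms.* Write $u_j\approx u+a_j$ with $a_j\perp u$. Let $x_j$ be the deviation of $(\mu_j/T_j,-1/T_j)$ from $(\alpha,-1/T)$. In the variables $(\alpha,-1/T)$, the gradient of $p_j/T$ is $(n_j,e_j)$. Let $J_j$ be its Hessian, which is positive definite. The Landau conditions read
$$\sum J_jx_j\approx0,\qquad \sum h_ja_j\approx0.$$

Put $d=(\sum J_j)^{-1}(n,h)$ and $d_j=(n_j,h_j)-J_jd$, so that $\sum d_j=0$. The Euler equations are
$$(\alpha,-1/T)^{\displaystyle\cdot}=-\vartheta d,\qquad h\dot u=-\Delta\nabla p.$$
Insert them into the left sides of (1) and use (11). Comparison with (12) gives
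$$x_j-\bar x\approx-\frac{\varepsilon}{\lambda}\,d_j\vartheta,\qquad
a_j-\bar a\approx-\frac{\varepsilon T^2}{\lambda'}\,\nu_j\,\Delta\nabla\alpha.$$
The diffusion current and the additional pressure are therefore
$$\sum n_ja_j\approx\sum\nu_j(a_j-\bar a),\qquad
T\sum(n_j,h_j)\cdot x_j\approx T\sum d_j\cdot(x_j-\bar x).$$

Thus the relations in (f) hold with
$$\eta=\tau\theta p_1,\qquad
\kappa=\frac{T^2}{\lambda'}\sum\nu_j^2,\qquad
\zeta=\frac{\tau'\varpi^2}{s_1}+\frac T\lambda\sum|d_j|^2. \tag{17}$$

Given $\eta$ and $\kappa$, the first two formulas determine $\tau>0$ and, by Lemma 3, $\lambda'>0$. Given $\zeta$, take $\lambda=(1+2T\sum|d_j|^2)/\zeta$. The third formula then determines $\tau'>0$. These are smooth functions on $\Omega$, and away from equilibrium we evaluate them at $\nabla e_1(s_1,n_1)\in\Omega$. This completes the proof of Theorem 1. ∎

### 5.3 Proof of Theorem 2

In Section 2, delete $n$ and $y$, and take $e\propto s^{4/3}$, $m=\varpi=0$ and $r=f=0$. Then $\theta=\frac12$ and $G=p=e/3$. The tensor $P=pB$ ranges over all positive definite tensors, and $\rho=\operatorname{tr}P$.

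The last inequality of (C) is now an equality. It was used only to obtain (3), which still holds because $\rho-Gb_1=p(b_2+b_3)>0$. So the proofs of (a)–(f) apply.

Identity (6) becomes $\dot p+\frac43p\vartheta=p(b\tilde b-1)/\tau$. Combining this with (2) gives the stated equation for $P$. Finally, $s\propto p^{3/4}=(\det P)^{1/4}$, and (17) gives $\eta=\tau p/2$. ∎

## 6. Divergence-type theories cannot do this

Let $\mathcal Z$ be any finite-dimensional real representation of the connected Lorentz group. Put $\mathcal V=\mathbb R\oplus\mathbb R^{1,3}\oplus\mathcal Z$.

A *divergence-type theory* is given by a Lorentz-invariant open set $\mathcal O\subset\mathcal V$ and a smooth equivariant map $X^\mu:\mathcal O\to\mathbb R^{1,3}$. Writing $w=(\alpha,\beta,Z)$, its equations and stress tensor are
$$\nabla_\mu\frac{\partial X^\mu}{\partial w}=(0,0,\mathcal I(w)),\qquad T^{\mu\nu}=\frac{\partial X^\mu}{\partial\beta_\nu}.$$
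We assume that $\mathcal O$ contains an equilibrium $w_*=(\alpha_*,\beta_*,0)$ with $\beta_*$ timelike.

The theories of [8, 9, 10] take $\mathcal Z$ to be the trace-free symmetric tensors. Causality in their sense implies that the Hessian of $X^0$ is definite. Its sign is a convention.

**Theorem 3.** Suppose that the Hessian of $X^0$ is positive definite on $\mathcal O$, and that one of the following holds:

1. $\mathcal O$ is convex.
2. The map from $w$ to the densities $\partial X^0/\partial w$ is injective and has convex image.

Then $\mathcal Z$ is a direct sum of scalars, vectors and two-forms. The shear stress, linearized at $w_*$, vanishes identically. Hence the shear viscosity is zero, whatever the source $\mathcal I$.

*Proof.* Write $\Phi=X^0$. In both cases,
$$\Phi(w')\ge\Phi(w)+d\Phi(w)(w'-w)\qquad\text{for all }w,w'\in\mathcal O. \tag{18}$$
In case 1 this is convexity. In case 2, the Legendre transform $d\Phi(w)w-\Phi(w)$ has positive definite Hessian on the convex set of densities. Its tangent-plane inequality rearranges to (18).

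Let $\mathsf K$ generate the boosts in the $x^1$ direction on $\mathcal V$. The complexification of $\mathcal V$ is a sum of irreducible representations $(j,j')$ with $j+j'$ an integer. On $(j,j')$, the generator $\mathsf K$ is diagonalizable with integer eigenvalues, and the largest is $j+j'$.

Let $k$ be the largest eigenvalue of $\mathsf K$ on $\mathcal V$, and let $\Pi$ be its spectral projection. Suppose that $k\ge2$. By equivariance,
$$\Phi(\exp(t\mathsf K)w')=X^0(w')\cosh t+X^1(w')\sinh t.$$
Put $\exp(t\mathsf K)w'$ in place of $w'$ in (18), multiply by $\exp(-kt)$, and let $t\to\infty$. We obtain
$$d\Phi(w)(\Pi w')\le0\qquad\text{for all }w,w'\in\mathcal O.$$

Now $\Pi w_*=0$ and $\mathcal O$ is open. So we may take $w'=w_*\pm x$ for any small $x$ in the range of $\Pi$. It follows that $d\Phi(w)x=0$ for every $w\in\mathcal O$. This contradicts the definiteness of the Hessian.

Hence $j+j'\le1$ for every summand, which leaves only scalars, vectors and two-forms. Under the rotations fixing $\beta_*$, these contain only spins 0 and 1. The linearized trace-free spatial stress is a rotation-equivariant linear map from $\mathcal V$ to the spin-2 representation. It vanishes by Schur's lemma. ∎

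In [10], the equilibrium variables range over $\{\alpha<0\}\times\{\beta\text{ future timelike}\}$. The product of this set with $\mathcal Z$ is convex. So the answer to the question of Reula and Nagy is **no**, and the same holds for every generating function, statistical or not.

Related obstructions were known for particular integral constructions: for statistical generating functions [10, Lemma 1], and for Galilean maximum-entropy closures [16]. Theorem 3 needs no kinetic representation and allows any finite number of fields.

## 7. Scope

Theorem 1 does not exclude gradient blow-up. It shows that this is the only way a solution can end. The coefficients $\eta,\zeta,\kappa$ are arbitrary, but the relaxation times are tied to them by (17), and I do not claim that the second-order coefficients match kinetic theory. Equations of state that remain stiffer than conformal at arbitrarily high density are not covered by (H).
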